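\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\jincl}{\jmath}
\newcommand{\tack}{\triangleright}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Spherical subcategories as maximal thick subcategories]
      {Spherical subcategories\\as maximal thick subcategories}
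\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hochenegger, Kalck and Ploog computed the spherical subcategories that arise
when a quiver is inserted into an algebra or tacked onto it. We give a short
and elementary proof of their theorem, for both constructions at once. The
answer is a maximal thick subcategory, so that only one easy inclusion has to
be checked.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

\noindent
In \cite{HKP16}, Hochenegger, Kalck \& Ploog attach to a spherelike object $G$
of a triangulated category $\DD$ its \emph{spherical subcategory} $\DD_G$. This
is the largest triangulated subcategory in which $G$ is spherical in the sense
of Seidel \& Thomas \cite{ST}. Their sequel \cite{HKP19} introduces two ways of
enlarging an algebra $\Lambda$ by a quiver $\Gamma$ with a chosen sink $t$,
called \emph{insertion} and \emph{tacking}. Each gives an algebra $\Lambda'$
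and an embedding $\jincl\colon\Db(\Lambda)\to\Db(\Lambda')$. In this note, we
give a new proof of the main result about them,
\cite[Thms.~3.12 \& 3.18]{HKP19}:

\begin{theorem*}[Theorems \ref{thm:insertion} \& \ref{thm:tacking}]
Let $\Lambda$ be a finite-dimensional algebra of finite global dimension, and
let $F\in\Db(\Lambda)$ be $d$-spherical.
\begin{enumerate}
\item If $\Lambda'$ arises by inserting $\Gamma=A_n$ at a vertex $x$, then
      $\jincl F$ is properly $d$-spherelike if and only if
      $\Hom^\bullet(S(x),F)\neq0$.
\item If $\Lambda'$ arises by tacking on $\Gamma$, then $\jincl F$ is properly
      $d$-spherelike if and only if there is an arrow from $t$ to a vertex of
      $\supp(F)$.
\end{enumerate}
Let $\Gamma'$ be $\Gamma$ with the vertex $t$ deleted. In both cases, if
$\jincl F$ is properly $d$-spherelike, then
$\Db(\Lambda')_{\jincl F}\cong\Db(\Lambda)\oplus\Db(\kk\Gamma')$.
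\end{theorem*}

The right-hand side does not depend on $F$, and our proof starts from there.
We show that $\EE=\jincl\Db(\Lambda)\oplus\Db(\kk\Gamma')$ is a \emph{maximal}
thick subcategory of $\Db(\Lambda')$, because every complex is built from two
objects of $\EE$ and a sum of shifts of the simple module $S(t)$. Now
$\jincl F$ is spherical in $\EE$, as it is spherical in one direct summand. So
its spherical subcategory contains $\EE$, and must be either $\EE$ or
everything. The module $S(t)$ decides which.

The proof in \cite{HKP19}, the only other one known to us, computes the
spherical subcategory from the outside. It obtains a recollement from theorems
of Miyachi and Wiedemann, with hypotheses checked separately for each
construction, and restricts it by \cite[Thm.~4.7]{HKP16}. The resulting
intersection of orthogonals is then determined by a mutation in an exceptional
sequence and by evaluating the Nakayama functor on the new simple modules. A
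tilting object (for insertion) and an explicit chain map (for tacking) finish
the argument. We need none of these steps. What is left to do for each
construction is to identify $\Lambda$ inside $\Lambda'$ and to read off some
cokernels from the quiver.

Several ingredients come from earlier work. Lemma~\ref{lem:spherical} is
essentially contained in \cite[\S4]{HKP16}; we include its short proof. The
resolutions of the new simple modules, the orthogonality of the two summands of
$\EE$ and the special role of $S(t)$ all appear in \cite[\S3]{HKP19}, and the
second triangle in our proof of Proposition~\ref{prop:maximal} takes the place
of the mutation in \cite[Prop.~3.6]{HKP19}. Hochenegger \& Meachan
\cite[\S3.2]{HM} associate a similar direct sum, the Frobenius codomain, to any
embedding with both adjoints. Finally, Lemma~\ref{lem:basics}(1) is an easy
instance of a homological epimorphism \cite[\S4]{GL}, proved by the usual
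d\'evissage.

\subsection*{Conventions on categories}
We work over an algebraically closed field $\kk$ and write $(-)^*$ for the
$\kk$-dual. Subcategories are full and closed under isomorphisms. A
triangulated subcategory is \emph{thick} if it is closed under direct summands.
Triangles are written $X\to Y\to Z$, and
$\Hom^\bullet(X,Y)=\bigoplus_{i\in\IZ}\Hom(X,Y[i])[-i]$. Tensor products with
complexes are derived.

\subsection*{Conventions on algebras}
Algebras have the form $\Lambda=\kk Q/I$, with $Q$ a finite quiver and $I$ an
admissible ideal. Paths are composed from right to left. A \emph{relation} is
an element of $I$ whose paths have a common start and a common end. Modules are
finite-dimensional left modules unless stated otherwise, and $\Db(\Lambda)$ is
their bounded derived category. For a vertex $y$, the projective
$P(y)=\Lambda e_y$ has simple top $S(y)$, and $S(y)^*$ is the simple right
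module at $y$. The \emph{support} $\supp(X)$ of a complex $X$ consists of the
vertices $y$ with $H^\bullet(e_yX)\neq0$. The quiver $A_n$ is the linearly
oriented line with $n$ vertices, and $A_0$ is empty.

\section{Spherical subcategories}

\noindent
We begin with the definitions of \cite{HKP16}. Let $G$ be an object of a
Hom-finite $\kk$-linear triangulated category $\DD$, and let $d\in\IZ$.
\begin{itemize}
\item A \emph{Serre dual} of $G$ is an object $\SSS G$ with
      $\Hom(G,-)^*\cong\Hom(-,\SSS G)$. If $G[d]$ is one, then $G$ is
      \emph{$d$-Calabi--Yau}.
\item $G$ is \emph{$d$-spherelike} if $\Hom^\bullet(G,G)\cong\kk\oplus\kk[-d]$.
\item A $d$-spherelike object is \emph{$d$-spherical} if it is
      $d$-Calabi--Yau, and \emph{properly $d$-spherelike} otherwise.
\end{itemize}
In the bounded derived category of an algebra, every bounded complex of
projectives has a Serre dual, namely its image under the Nakayama functor
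\cite[\S I.4.6]{Happel}.

Let $G$ be $d$-spherelike with a Serre dual. Choose $w\colon G\to\SSS G[-d]$
such that composition with $w$ is a bijection
$\End(G)\to\Hom(G,\SSS G[-d])$. For $d\neq0$, any non-zero $w$ will do. For
$d=0$, such a $w$ exists because $\End(G)$ is $\kk[\varepsilon]/\varepsilon^2$
or $\kk\times\kk$, hence isomorphic to its dual as a module. Any two choices
differ by an automorphism of $G$, so they have isomorphic cones $Q_G$. The
\emph{spherical subcategory} of $G$ is the thick subcategory
\[ \DD_G=\{X\in\DD\mid\Hom^\bullet(X,Q_G)=0\}. \]
(This agrees with \cite{HKP16} also for $d=0$: the map used there satisfies
$\Hom^\bullet(G,Q_G)=0$ by \cite[Thm.~4.4]{HKP16}, so it is one of our
choices.)

\begin{lemma}\label{lem:spherical}
Let $G\in\DD$ be $d$-spherelike with a Serre dual.
\begin{enumerate}
\item If $G$ is a $d$-spherical object of a triangulated subcategory $\UU$,
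      then $\UU\subseteq\DD_G$.
\item $G$ is $d$-spherical in $\DD$ if and only if $\DD_G=\DD$.
\item If $\Hom^\bullet(G,X)=0$, then $X\in\DD_G$ if and only if
      $\Hom^\bullet(X,G)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are isomorphisms
$\Hom(X,G)\cong\Hom(G,X[d])^*\cong\Hom(X,\SSS G[-d])$, natural in $X\in\UU$. By
the Yoneda lemma, their composite is composition with some map
$G\to\SSS G[-d]$. Taking $X=G$ shows that this map is a possible choice of $w$.
Then $\Hom^\bullet(X,w)$ is bijective for all $X\in\UU$, so
$\Hom^\bullet(X,Q_G)=0$.

(2) One implication is (1) with $\UU=\DD$. Conversely, $Q_G\in\DD_G$ forces
$Q_G=0$, so that $w$ is an isomorphism.

(3) By duality $\Hom^\bullet(X,\SSS G)=0$, hence
$\Hom^\bullet(X,Q_G)\cong\Hom^\bullet(X,G)[1]$.
\end{proof}

\section{Extending an algebra by a quiver}

\noindent
We first prove the theorem under two conditions on a bound quiver, and then
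check these conditions for insertion and for tacking.

\subsection*{A maximal thick subcategory}
Let $\Lambda'=\kk Q'/I'$ be an algebra and put $\DD=\Db(\Lambda')$. Let
$\Gamma$ be a full subquiver of $Q'$ without oriented cycles, let $t$ be a sink
of $\Gamma$, and let $\Gamma'$ be $\Gamma$ with $t$ deleted. Write $e$ for the
sum of the idempotents at the vertices outside $\Gamma$, and assume that
$\Lambda=e\Lambda'e$ has finite global dimension. We represent objects of
$\Db(\Lambda)$ by bounded complexes of projectives. The functor
$\jincl=\Lambda'e\otimes_\Lambda-\colon\Db(\Lambda)\to\DD$ satisfies
\begin{equation}\label{eq:adjunction}
 \Hom^\bullet(\jincl M,X)=\Hom^\bullet(M,eX)
 \qquad\text{and}\qquad e(\jincl M)=M,
\end{equation}
so it is fully faithful. Each $\jincl M$ is a bounded complex of projectives,
and thus has a Serre dual.

For a vertex $y$ of $\Gamma$, left multiplication by the arrows of $Q'$
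starting in $y$ is a map of right $\Lambda$-modules
\[ \alpha_y\colon e_y\Lambda'e\longrightarrow\bigoplus_{y\to z}e_z\Lambda'e. \]
We put $W=\coker(\alpha_t)$ and consider the following conditions:
\begin{itemize}
\item[(A)] $I'$ is generated by relations that start outside $\Gamma$.
\item[(B)] $\alpha_t$ is injective, and $\alpha_y$ is bijective for every
           vertex $y$ of $\Gamma'$.
\end{itemize}

Suppose that $I'$ is generated by relations none of which starts in a given
vertex $y$. Then $I'e_y$ is spanned by products $p\rho q$, where $\rho$ is a
generator and $q$ is a \emph{non-trivial} path starting in $y$. Sorting paths
by their first arrow gives $I'e_y=\bigoplus_{a\colon y\to z}I'e_za$, and hence
an exact sequence
\begin{equation}\label{eq:left}
 0\to\bigoplus_{y\to z}P(z)\to P(y)\to S(y)\to0.
\end{equation}
Under (A), this applies to every vertex $y$ of $\Gamma$. Symmetrically, if no
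generator ends in a given vertex $z$, there is an exact sequence of right
modules
\begin{equation}\label{eq:right}
 0\to\bigoplus_{y\to z}e_y\Lambda'\to e_z\Lambda'\to S(z)^*\to0.
\end{equation}

\begin{lemma}\label{lem:basics}
Assume \textup{(A)} and \textup{(B)}.
\begin{enumerate}
\item For $\Delta=\Gamma$ and $\Delta=\Gamma'$, extension by zero identifies
      $\Db(\kk\Delta)$ with the subcategory of all objects of $\DD$ supported
      on $\Delta$.
\item For $M\in\Db(\Lambda)$ and $N\in\Db(\kk\Gamma')$, we have
      $\Hom^\bullet(N,\jincl M)=0$ and
      $\Hom^\bullet(S(t),\jincl M)\cong H^\bullet(W\otimes_\Lambda M)[-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (A), the $\Lambda'$-modules supported on $\Delta$ are exactly the
$\kk\Delta$-modules. They are closed under extensions, so $\Hom$ and $\Ext^1$
between them are the same over $\kk\Delta$ and over $\Lambda'$. The higher
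$\Ext$ groups between them vanish over $\kk\Delta$, which is hereditary, and
over $\Lambda'$, by \eqref{eq:left}. A bounded complex is an iterated extension
of its shifted cohomology modules. So $\Db(\kk\Delta)\to\DD$ is fully faithful
by the five lemma, and its image, being triangulated, contains every object
supported on $\Delta$.

(2) Let $y$ be a vertex of $\Gamma$. By \eqref{eq:left}, the graded space
$\Hom^\bullet(S(y),\jincl M)[1]$ is the cohomology of the cone of
$\alpha_y\otimes_\Lambda M$. By (B), this cone is quasi-isomorphic to
$W\otimes_\Lambda M$ for $y=t$, and acyclic for $y\neq t$. The simple modules
$S(y)$ with $y\neq t$ generate $\Db(\kk\Gamma')$.
\end{proof}

\begin{proposition}\label{prop:maximal}
Assume \textup{(A)} and \textup{(B)}. The objects $\jincl M\oplus N$, with
$M\in\Db(\Lambda)$ and $N\in\Db(\kk\Gamma')$, form a triangulated subcategory
\[ \EE\cong\Db(\Lambda)\oplus\Db(\kk\Gamma') \]
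of $\DD$. A thick subcategory $\UU\supseteq\EE$ equals $\DD$ if it contains
$S(t)$, and equals $\EE$ otherwise.
\end{proposition}

\begin{proof}
We have $\Hom^\bullet(\jincl M,N)=0$ by \eqref{eq:adjunction}, since $eN=0$,
and $\Hom^\bullet(N,\jincl M)=0$ by Lemma~\ref{lem:basics}(2). This gives the
first claim.

Let $X\in\DD$, and let $Y$ be the cone of the counit $\jincl(eX)\to X$. Then
$eY$ is acyclic, so by Lemma~\ref{lem:basics}(1) we may take $Y$ to be a
complex of $\kk\Gamma$-modules. As $t$ is a sink of $\Gamma$, the subspace
$e_tY$ is a subcomplex, and the quotient $N$ is a complex of
$\kk\Gamma'$-modules. We obtain two triangles
\[ \jincl(eX)\to X\to Y \qquad\text{and}\qquad e_tY\to Y\to N. \]
Both $\jincl(eX)$ and $N$ lie in $\EE\subseteq\UU$. Therefore $X\in\UU$ if and
only if $e_tY\in\UU$. Moreover, $e_tY$ is a complex of vector spaces placed at
the vertex $t$, so it is isomorphic to a finite direct sum of shifts of $S(t)$.

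If $S(t)\in\UU$, it follows that every $X$ lies in $\UU$. If $S(t)\notin\UU$
and $X\in\UU$, then $e_tY\cong0$ because $\UU$ is thick. In this case
$Y\cong N$, the first triangle splits by orthogonality, and $X\in\EE$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Assume \textup{(A)} and \textup{(B)}, and let $F\in\Db(\Lambda)$ be
$d$-spherical. If $W\otimes_\Lambda F$ is acyclic, then $\jincl F$ is
$d$-spherical in $\DD$. Otherwise $\jincl F$ is properly $d$-spherelike and
$\DD_{\jincl F}=\EE$.
\end{corollary}

\begin{proof}
The object $\jincl F$ is $d$-spherical in one direct summand of $\EE$, hence in
$\EE$. So the thick subcategory $\DD_{\jincl F}$ contains $\EE$, by
Lemma~\ref{lem:spherical}(1). Since $\Hom^\bullet(\jincl F,S(t))=0$ by
\eqref{eq:adjunction}, Lemmas~\ref{lem:spherical}(3) and \ref{lem:basics}(2)
show that $S(t)\in\DD_{\jincl F}$ if and only if $W\otimes_\Lambda F$ is
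acyclic. Now apply Proposition~\ref{prop:maximal} and
Lemma~\ref{lem:spherical}(2).
\end{proof}

\subsection{Insertion}
Let $\Lambda=\kk Q/I$, let $x$ be a vertex of $Q$ and let $n\geq1$. Form a
quiver $Q'$ by replacing $x$ with a path
\[ \xi\colon x_0\to x_1\to\cdots\to x_n, \]
where the old arrows ending in $x$ now end in $x_0$, and those starting in $x$
now start in $x_n$. A non-trivial path $p$ of $Q$ has a \emph{lift} $\tilde p$
to $Q'$, obtained by putting $\xi$ between any two consecutive arrows of $p$
that meet at $x$. Extend this linearly, and let $I'$ be generated by the lifts
$\tilde\rho$ of the relations $\rho\in I$. Then
$\Lambda(nx)=\Lambda'=\kk Q'/I'$ is the \emph{$A_n$-insertion} of
\cite[\S3.1]{HKP19}.

We take for $\Gamma$ the full subquiver $x_0\to\cdots\to x_{n-1}$, with
$t=x_{n-1}$. Thus $\Gamma'=A_{n-1}$, and $e$ is the idempotent used in
\cite{HKP19}.

\begin{lemma}\label{lem:insertion}
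There is an isomorphism $e\Lambda'e\cong\Lambda$ sending $e_{x_n}$ to $e_x$.
Conditions \textup{(A)} and \textup{(B)} hold, and $W\cong S(x)^*$.
\end{lemma}

\begin{proof}
Contracting the $n$ new arrows maps paths of $Q'$ to paths of $Q$ and respects
composition. It restricts to a bijection from the paths with both ends outside
$\Gamma$ onto all paths of $Q$: a non-trivial path $p$ comes from
$\xi\tilde p$ if it ends in $x$, and from $\tilde p$ otherwise. Hence
$e(\kk Q')e\cong\kk Q$. This isomorphism maps $eI'e$ into $I$, because each
generator $\tilde\rho$ contracts to $\rho$. It maps $eI'e$ onto $I$, because
each relation $\rho$ comes from $\xi\tilde\rho$ or $\tilde\rho$. So
$e\Lambda'e\cong\Lambda$.

No lift starts in $x_0,\ldots,x_{n-1}$, which gives (A), and no lift ends in
$x_1,\ldots,x_n$. For $i<n$, the arrow $x_i\to x_{i+1}$ is the only one
starting in $x_i$ and the only one ending in $x_{i+1}$. So \eqref{eq:right} for
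$z=x_{i+1}$, multiplied by $e$ on the right, reads
\[ 0\to e_{x_i}\Lambda'e\xrightarrow{\ \alpha_{x_i}\ }e_{x_{i+1}}\Lambda'e
    \to S(x_{i+1})^*e\to0. \]
The last module is zero for $i<n-1$, and it is $S(x)^*$ for $i=n-1$.
\end{proof}

\begin{theorem}\label{thm:insertion}
Let $\Lambda$ have finite global dimension and let $F\in\Db(\Lambda)$ be
$d$-spherical. Then $\jincl F\in\Db(\Lambda(nx))$ is properly $d$-spherelike
precisely when $\Hom^\bullet(S(x),F)\neq0$. If so, then
\[ \Db(\Lambda(nx))_{\jincl F}\cong\Db(\Lambda)\oplus\Db(\kk A_{n-1}). \]
\end{theorem}

\begin{proof}
Corollary~\ref{cor:dichotomy} applies by Lemma~\ref{lem:insertion}. Tensor--Hom
adjunction and the Calabi--Yau property of $F$ give
\[ H^\bullet(S(x)^*\otimes_\Lambda F)\cong\Hom^\bullet(F,S(x))^*
   \cong\Hom^\bullet(S(x),F)[d]. \qedhere \]
\end{proof}

\subsection{Tacking}
Let $\Lambda=\kk Q/I$, let $T$ be a finite quiver without oriented cycles and
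with a sink $t$, and let $m\colon Q_0\to\IN$ be any function on the vertices of
$Q$. Form $Q'$ from the disjoint union of $Q$ and $T$ by adding $m(x)$ arrows
$t\to x$ for each $x\in Q_0$, and let $I'$ be generated by $I$. Then
$T\tack\Lambda=\Lambda'=\kk Q'/I'$ is the algebra obtained by \emph{tacking}
$T$ onto $\Lambda$, as in \cite[\S3.2]{HKP19}. We take $\Gamma=T$, so that
$\kk\Gamma'$ is the quotient $\kk T/e_t$ of $\kk T$ by the ideal generated by
$e_t$.

\begin{theorem}\label{thm:tacking}
Let $\Lambda$ have finite global dimension and let $F\in\Db(\Lambda)$ be
$d$-spherical. Then $\jincl F\in\Db(T\tack\Lambda)$ is properly $d$-spherelike
precisely when $m(x)>0$ for some $x\in\supp(F)$. If so, then
\[ \Db(T\tack\Lambda)_{\jincl F}\cong\Db(\Lambda)\oplus\Db(\kk T/e_t). \]
\end{theorem}

\begin{proof}
Condition (A) holds by definition. No path leads from $Q$ to $T$, so
$e\Lambda'e=\Lambda$, and $e_y\Lambda'e=0$ for all vertices $y$ of $T$. Only
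arrows starting in $t$ can leave $T$. Hence $\alpha_y$ is the map $0\to0$ for
$y\neq t$, and $\alpha_t$ is the map
$0\to\bigoplus_x(e_x\Lambda)^{\oplus m(x)}$. So (B) holds and
\[ W\otimes_\Lambda F=\bigoplus_{x\in Q_0}(e_xF)^{\oplus m(x)}. \]
This complex has non-zero cohomology if and only if $m(x)>0$ for some
$x\in\supp(F)$, and Corollary~\ref{cor:dichotomy} finishes the proof.
\end{proof}

\begin{remark}
In \cite[Rem.~3.20]{HKP19}, the authors ask for a version of
Theorem~\ref{thm:tacking} for other triangular matrix algebras. The argument
above covers
\[ \Lambda'=\begin{pmatrix}\Lambda & L\otimes_\kk e_t\kk T\\
                           0 & \kk T\end{pmatrix} \]
for an arbitrary $\Lambda$-module $L$; tacking is the case of projective $L$.
The modules supported on $T$ are still the $\kk T$-modules, and nothing changes
at the vertices $y\neq t$. At $t$, replace \eqref{eq:left} by the triangle
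$\jincl L\to P(t)\to S(t)$. Together with \eqref{eq:adjunction}, it gives
$\Ext^{\geq2}(S(t),N)=0$ for all $\kk T$-modules $N$, which is all that the
proof of Lemma~\ref{lem:basics}(1) needs. It also gives
$\Hom^\bullet(S(t),\jincl F)\cong\Hom^\bullet(L,F)[-1]$. So $\jincl F$ is
properly $d$-spherelike if and only if $\Hom^\bullet(L,F)\neq0$, and its
spherical subcategory is then again $\Db(\Lambda)\oplus\Db(\kk T/e_t)$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{GL}
W.~Geigle, H.~Lenzing,
\emph{Perpendicular categories with applications to representations and
sheaves}, J.~Algebra \textbf{144} (1991), 273--343.

\bibitem{Happel}
D.~Happel,
\emph{Triangulated categories in the representation theory of
finite-dimensional algebras}, London Math.\ Soc.\ Lecture Note Ser.\
\textbf{119}, Cambridge University Press, 1988.

\bibitem{HKP16}
A.~Hochenegger, M.~Kalck, D.~Ploog,
\emph{Spherical subcategories in algebraic geometry},
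Math.\ Nachr.\ \textbf{289} (2016), 1450--1465, \texttt{arXiv:1208.4046}.

\bibitem{HKP19}
A.~Hochenegger, M.~Kalck, D.~Ploog,
\emph{Spherical subcategories in representation theory},
Math.\ Z.\ \textbf{291} (2019), 113--147, \texttt{arXiv:1502.06838}.
Statement numbers refer to the arXiv version.

\bibitem{HM}
A.~Hochenegger, C.~Meachan,
\emph{Frobenius and spherical codomains and neighbourhoods},
Doc.\ Math.\ \textbf{25} (2020), \texttt{arXiv:2001.04774}.

\bibitem{ST}
P.~Seidel, R.~Thomas,
\emph{Braid group actions on derived categories of coherent sheaves},
Duke Math.\ J.\ \textbf{108} (2001), 37--108.

\end{thebibliography}

\end{document}
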